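\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\z}{{\bf z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\A}{{\bf A}}
\newcommand{\bxi}{{\bm\xi}}

\begin{document}

\title{Exact Phase Boundary and Maximal Size of Classical Phase Space Crystals in an Open Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Periodically driven atoms can form a crystal in phase space. Its survival in an open environment has so far been estimated from a linear analysis with a fitted constant, which predicts a critical interaction independent of the atom number $N$. We analyse the full nonlinear rotating-frame dynamics and prove the exact large-$N$ phase boundary of a disk-shaped crystal, for any detuning. At driving strength $\Lambda$, the critical dissipation rate is $\kappa_c=3\sqrt3|\Lambda|/\sqrt{2\pi N}$, and the critical interaction $\beta_c=3\sqrt3\pi^3|\Lambda|/\ln N$ vanishes for large crystals. We then construct crystals with a graded edge that exist beyond this boundary, at every interaction strength. They reach the largest possible atom number at resonance, which is of order $|\Lambda|^3/[\kappa^2(|\Lambda|+|\beta|)]$. At finite temperature we prove an Arrhenius lower bound on the lifetime with a size-independent barrier, and an upper bound on the steady-state order parameter.
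\end{abstract}

\maketitle

\section{Introduction}

A driven system in contact with a bath can sustain forms of order that have no equilibrium counterpart \cite{Prigogine}. Time crystals, which respond at a multiple of the driving period, are a prominent example \cite{Sacha}. Such states do not minimise a free energy, so their range of existence has to be found from the dynamics.

Phase space crystals are a related form of order. Resonant driving of a harmonic trap creates a lattice in the rotating phase space \cite{Guo2013}, in which the contact interaction of cold atoms acts as a Coulomb-like potential \cite{Guo2016,Liang}. Liang, Marthaler and Guo examined the stability of one-dimensional chains through the motion of their end atoms \cite{Liang}. Guo, Peano and Marquardt found topological phonons and bulk phonon instabilities in two-dimensional crystals. They also proposed using a detuning to offset the mean Coulomb field of a disk \cite{Guo2022}.

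The closest earlier work is that of Emami Kopaei, Sacha and Guo \cite{KSG}; see Ref.~\cite{Luo} for a recent review. For a disk of $N$ atoms with driving strength $\Lambda$, interaction $\beta$ and dissipation rate $\kappa$, they estimated that the edge atoms stay trapped when
\be\label{old}
\Big(\frac{\beta}{\pi^3|\Lambda|}\Big)^2+\Big(\frac{\kappa\sqrt{2\pi N}}{4|\Lambda|}\Big)^2\lesssim1 ,
\ee
provided that the temperature satisfies $T\ll\pi^2/8$. The estimate rests on linearisation, a continuum approximation and a pinning force fitted to simulations.

In this work we obtain three results for the same model without these approximations. First, we find the exact large-$N$ boundary of the disk, proving stability on one side and destruction on the other. Both axes of Eq.~(\ref{old}) change, and the interaction axis shrinks as $1/\ln N$. Second, we show that this limit comes from the sharp edge. We construct crystals beyond it and determine the maximal atom number over all occupation patterns, up to a constant factor. Third, we replace the temperature estimate by bounds on the lifetime and on the order parameter.

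Section~\ref{s-model} specifies the model. Section~\ref{s-frame} derives criteria for stability and for destruction at finite $N$. Section~\ref{s-exist} applies them to dissipation, temperature and interaction, and gives the phase diagram and the maximal size. Section~\ref{s-exp} inserts experimental parameters, and Sec.~\ref{s-sum} concludes. The appendices contain the longer estimates.

\section{Model system}\label{s-model}

We study $N$ classical atoms with contact interaction in a kicked one-dimensional harmonic trap, in the dimensionless units of Ref.~\cite{KSG}. In the rotating wave approximation (RWA), the quadratures $\Z_i=(X_i,P_i)^T$ have the Hamiltonian
\be
\mathcal H=\sum_i\Big[h(\Z_i)+\frac\delta2|\Z_i|^2\Big]+\Phi,\qquad
h=\Lambda(\cos X+\cos P)^2,\qquad
\Phi=\frac\beta\pi\sum_{i<j}\frac1{R_{ij}} .
\ee
Here $R_{ij}=|\Z_i-\Z_j|$, and $\delta$ is the detuning, which is zero in Eq.~(\ref{old}). The equation of motion (EOM) is \cite{KSG}
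\be\label{eom}
d\Z_i=\Big(-\A\nabla_i\mathcal H-\frac\kappa2\Z_i\Big)dt+\sqrt{\kappa T}\,d{\bf W}_i,\qquad
\A=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\ee
with $\kappa>0$ and independent planar Wiener processes ${\bf W}_i$. All our results concern Eq.~(\ref{eom}). The reflection $P\to-P$ reverses the signs of $\Lambda$, $\beta$ and $\delta$ together. We therefore set $\Lambda=-\lambda<0$ and allow both signs of $\beta$ and $\delta$.

The minima of $h$ form a square lattice with spacing $a=\sqrt2\pi$ and density $\sigma=1/(2\pi^2)$. A crystal assigns a different site $\z_i$ to each atom, and we write $z_{ij}=|\z_i-\z_j|$. The \textit{disk} consists of all sites with $|\z_i|\le R$, so that $R=\sqrt{2\pi N}+O(1)$. We use the order parameter of Ref.~\cite{KSG}, averaged over the two lowest Bragg peaks:
\be
C=\tfrac12\big(|\psi_+|^2+|\psi_-|^2\big),\qquad \psi_\pm=\frac1N\sum_je^{i(X_j\pm P_j)} .
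\ee

\section{Force balance in the rotating frame}\label{s-frame}

\subsection{Load and pinning force}

The drift in Eq.~(\ref{eom}) equals $\A[\Q_i-\nabla h(\Z_i)]$, where
\be
\Q_i(\Z)=\frac\beta\pi\sum_{j\ne i}\frac{\Z_i-\Z_j}{R_{ij}^3}-\delta\Z_i+\frac\kappa2\A\Z_i
\ee
is the \textit{load} on atom $i$. At a fixed point, each load is balanced by the pinning force $\nabla h$.

To find which loads a well can carry, we define for $0<\theta\le\pi/3$
\begin{gather}
E_\theta=\{(X,P):\ |X|,|P|<\pi/2,\ \cos X\cos P\ge\cos\theta\},\nonumber\\
f(\theta)=2\sin\theta\,(1+\cos\theta),\qquad m(\theta)=4\cos\theta\,(2\cos\theta-1).
\end{gather}
Appendix~\ref{a-lattice} proves four facts.
\begin{enumerate}
\item[(i)] $E_\theta$ is convex and lies within distance $a/4$ of the origin. Its $\rho$-neighbourhood lies in $E_{\theta+\rho}$ if $\theta+\rho\le\pi/3$.
\item[(ii)] On $E_\theta$, the Hessian of $h$ has eigenvalues in $[\lambda m(\theta),4\lambda]$.
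\item[(iii)] On the boundary of $E_\theta$, $|\nabla h|\ge\lambda f(\theta)$.
\item[(iv)] In the whole plane, $|\nabla h|\le2\sqrt2\lambda$ and
\be
|\partial_Xh|\le F_c\equiv\lambda f(\pi/3)=\frac{3\sqrt3}{2}\lambda .
\ee
\end{enumerate}

For $\theta<\pi/3$, facts (i) and (ii) show that $\nabla h$ is one-to-one on $E_\theta$. Its inverse $G$ has Lipschitz constant $1/[\lambda m(\theta)]$. The image $\nabla h(E_\theta)$ contains the origin, and by (iii) its boundary does not enter the open disk of radius $\lambda f(\theta)$. Hence $G$ is defined for every load with $|\Q|\le\lambda f(\theta)$.

\subsection{Condition for stability}

Let the occupied sites belong to the square sublattice of spacing $Ma$, with $M$ a positive integer. For the disk, $M=1$. While all atoms are within $a/4$ of their sites, the Hessian of the pair potential has norm at most
\be\label{cij}
c_{ij}=\frac{2|\beta|}{\pi(z_{ij}-a/2)^3},\qquad\text{where}\qquad \sum_{j\ne i}c_{ij}\le\frac{0.35|\beta|}{M^3}
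\ee
by Appendix~\ref{a-sums}. In this region we therefore have
\be\label{gamma}
|\Q_i(\Z)-\Q_i(\Z')|\le\gamma\max_j|\Z_j-\Z'_j|,\qquad
\gamma\equiv\frac{0.7|\beta|}{M^3}+|\delta|+\frac\kappa2 .
\ee

Let $Q_0=\max_i|\Q_i(\z)|$ be the largest load in the undistorted crystal. Suppose that there are $\theta,\rho>0$ with $\theta+\rho<\pi/3$ such that
\be\label{cond}
Q_0+\frac{\gamma a}{4}\le\lambda f(\theta),\qquad \mu\equiv\lambda m(\theta+\rho)-\gamma>0 .
\ee
By the first inequality, the map $\Z_i\mapsto\z_i+G(\Q_i(\Z))$ sends $\prod_i(\z_i+E_\theta)$ into itself. By the second, and because $m$ decreases, it is a contraction. It thus has a unique fixed point $\Z^*$, which is a fixed point of the EOM at $T=0$.

To prove stability we use the shifted Hamiltonian, a standard tool of control theory \cite{shift}. With $\bxi=\Z-\Z^*$, it is
\be
V(\bxi)=\mathcal H(\Z^*+\bxi)-\mathcal H(\Z^*)-\bxi\cdot\nabla\mathcal H(\Z^*).
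\ee
Subtracting the vanishing drift at $\Z^*$ from Eq.~(\ref{eom}) gives exactly
\be\label{shifted}
d\bxi_i=\Big(-\A\nabla_iV-\frac\kappa2\bxi_i\Big)dt+\sqrt{\kappa T}\,d{\bf W}_i .
\ee

Consider the box $\mathcal B=\{\max_i|\bxi_i|\le\rho\}$. By Eq.~(\ref{cij}), the Hessian of $\Phi$ has norm at most $0.7|\beta|/M^3$ there. By (i) and (ii), the Hessian of $V$ then lies between $\mu$ and $\bar\mu\equiv4\lambda+\gamma$. Convexity gives $\bxi\cdot\nabla V\ge V\ge\mu|\bxi|^2/2$. At $T=0$ we obtain
\be
\frac{dV}{dt}=-\frac\kappa2\,\bxi\cdot\nabla V\le-\frac\kappa2V .
\ee
A trajectory that starts in $\mathcal B$ with $V<\mu\rho^2/2$ cannot reach the boundary of $\mathcal B$, and it converges to $\Z^*$. Throughout $\mathcal B$ we also have $C\ge(N^{-1}\sum_j\cos X_j\cos P_j)^2\ge\cos^2(\theta+\rho)$.

\textit{Under condition (\ref{cond}), the crystal is an exponentially stable fixed point of the nonlinear dynamics at $T=0$, with order parameter $C>1/4$.}

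\subsection{Condition for destruction}

The absence of a fixed point would still allow a vibrating crystal, so we need a stronger converse. Fix any tolerance $D\ge2$. We call a configuration \textit{intact} if $|\Z_i-\z_i|\le D$ and $R_{ij}\ge1/D$ for all $i\neq j$.

For $M=1$, intact configurations satisfy $|\Q_i(\Z)-\Q_i(\z)|\le K_D\gamma$, where $K_D$ depends only on $D$. Indeed, boundedly many neighbours have $z_{ij}\le4D$, and each exerts a force of at most $|\beta|D^2/\pi$. Every other pair force changes by at most $32D|\beta|/(\pi z_{ij}^3)$, which is summable over the lattice.

Suppose that the $X$ component of one undistorted load satisfies
\be\label{melt}
v\equiv Q_i^X(\z)-F_c-K_D\gamma>0 .
\ee
By (iv), the drift of $P_i$, which is $Q_i^X(\Z)-\partial_Xh$, is at least $v$ while the crystal is intact. Let $\tau_D$ be the time at which it ceases to be intact. Until then $P_i$ changes by at most $2D$. The noise has zero mean at the stopping time $\min(t,\tau_D)$, so $v\,\mathrm E[\min(t,\tau_D)]\le2D$ for all $t$.

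\textit{Under condition (\ref{melt}), $\mathrm E[\tau_D]\le2D/v$ for every intact initial state and every $T\ge0$.}

\section{Existence of phase space crystals}\label{s-exist}

\subsection{Dissipation effects}

We begin with the disk at $\beta=\delta=0$. The load $\kappa\A\z_i/2$ is largest at the edge, and $\gamma\to0$ as $N\to\infty$ at fixed $\kappa R$. If $\kappa R/2<F_c$, condition (\ref{cond}) holds for large $N$. If $\kappa R/2>F_c$, condition (\ref{melt}) holds for an edge atom whose load points along $X$. The threshold is therefore
\be\label{kc}
\kappa_c=\frac{2F_c}{\sqrt{2\pi N}}=\frac{3\sqrt3\,|\Lambda|}{\sqrt{2\pi N}} .
\ee

Reference~\cite{KSG} derived the upper bound $2\sqrt2\lambda$ on the pinning force and then used the fitted value $2\lambda$. The exact value $F_c$ allows $27/16$ times as many atoms as Eq.~(\ref{old}).

The fitted value may reflect the release of atoms from the undistorted sites. For a constant load along $X$, the barrier in that direction exceeds the initial energy only below $\lambda\max_{X>0}[4-(1+\cos X)^2]/X\approx1.91\lambda$. Nothing below relies on this interpretation.

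\subsection{Temperature effects}

At $T>0$, noise eventually takes the atoms out of any bounded region, so the relevant quantity is a lifetime. Activated escape is well understood for one driven oscillator \cite{Dykman}. In the crystal, however, the total thermal energy grows as $NT$, and the interaction can carry it to a single site.

We control this transfer with a version of $V$ localised around each atom. Assume condition (\ref{cond}), start from $\Z^*$, and let $\tau$ be the first time at which any atom has moved a distance $\rho$. Appendix~\ref{a-life} proves
\be\label{life}
\mathrm{Prob}(\tau\le t)\le N\big(1+\kappa t\,e^{4n}\big)e^{-\Delta/T},
\ee
where
\be\label{Delta}
\Delta=\frac{\mu\rho^2}{4\bar\mu},\qquad
n=\min\Big\{N,\ 1+\frac{4\bar\mu}{\mu}\frac{\beta^2}{\kappa^2}\Sigma^3\Big\},\qquad \Sigma=8+4\ln N .
\ee
The lifetime thus grows at least as $e^{\Delta/T}$ at low temperature, and the bound is informative for $T<\Delta/(4n+\ln N)$. At fixed $\rho$ and $\mu/\bar\mu$, this includes temperatures of order $1/\ln N$ whenever $|\beta|\lesssim\kappa/\ln N$.

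Temperature also limits the order attainable at long times. For this step we regularise $1/R_{ij}$ to $(R_{ij}^2+\epsilon^2)^{-1/2}$, as in Ref.~\cite{KSG}. The result holds for every $\epsilon>0$. The drift ${\bf b}$ is then a damped rotation plus a smooth bounded term, so there is a unique steady density $\mathcal P$, with finite second moments.

We use the following theorem \cite{BR}. If a probability density $\mathcal P$ is stationary for the generator $D_0\nabla^2+{\bf b}\cdot\nabla$ and ${\bf b}\in L^2(\mathcal P)$, then $D_0\nabla\ln\mathcal P$ is the orthogonal projection of ${\bf b}$ onto the closure of the gradients in $L^2(\mathcal P)$. Here $D_0=\kappa T/2$. The Hamiltonian flow is incompressible, so $\nabla\cdot{\bf b}=-\kappa N$. The Fisher information is therefore
\be\label{fisher}
\big\langle|\nabla\ln\mathcal P|^2\big\rangle=\frac{2}{\kappa T}\int{\bf b}\cdot\nabla\mathcal P=\frac{2N}{T}.
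\ee

Now take the vector field
\be
{\bf Y}_j=\sum_\pm\frac{(1,\pm1)^T}{\sqrt2}\,\mathrm{Im}\big[e^{i(X_j\pm P_j)}\psi_\pm^*\big].
\ee
Differentiation gives $\nabla\cdot{\bf Y}=2\sqrt2\,(NC-1)$. The numbers in square brackets have modulus $|\psi_\pm|$, and their real parts average to $|\psi_\pm|^2$. Hence
\be
|{\bf Y}|^2\le N\sum_\pm\big(|\psi_\pm|^2-|\psi_\pm|^4\big)\le2NC(1-C).
\ee
As in the Cram\'er--Rao bound, we apply the Cauchy--Schwarz inequality to $\langle\nabla\cdot{\bf Y}\rangle=-\langle{\bf Y}\cdot\nabla\ln\mathcal P\rangle$. With Eq.~(\ref{fisher}), this gives $2T(\langle C\rangle-1/N)^2\le\langle C\rangle(1-\langle C\rangle)$. Dropping the term in $1/N^2$, we find
\be\label{ceiling}
\langle C\rangle\le\frac{1+4T/N}{1+2T}.
\ee
No choice of $\Lambda$, $\beta$, $\delta$ or $\kappa$ can exceed this value. For large $N$, the bound agrees to first order in $T$ with the Debye--Waller factor $e^{-2T}$ of isotropic harmonic wells.

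\subsection{Interaction effects}

Appendix~\ref{a-sums} shows that the Coulomb load in the undistorted disk is
\be\label{edge}
\frac\beta\pi\sum_{j\ne i}\frac{\z_i-\z_j}{z_{ij}^3}
=\frac{\beta}{\pi^3}\ln\Big(\frac R{s_i}\Big)\hat{\bf r}_i+O(\beta),\qquad s_i=\max(1,R-|\z_i|).
\ee
Here $\hat{\bf r}_i$ is the radial unit vector, and the error is uniform in $i$ and $R$. The logarithm is the lattice form of the classical divergence of the field at the rim of a uniformly charged sheet \cite{Kellogg}.

At the edge, the load is $\beta\ln N/(2\pi^3)$ to leading order. It reaches $F_c$ at
\be\label{bc}
\beta_c=\frac{3\sqrt3\,\pi^3|\Lambda|}{\ln N}.
\ee
Reference~\cite{KSG} obtained a size-independent force by differentiating the edge potential with respect to the radius of the disk. The force is instead the derivative with respect to the position of the atom at fixed radius, which contains the logarithm.

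The ratio of Eq.~(\ref{bc}) to the earlier value is $3\sqrt3/\ln N$. It lies between $0.96$ and $1.44$, to two decimals, for the sizes $37\le N\le225$ simulated in Ref.~\cite{KSG}. The two formulas are therefore difficult to tell apart at those sizes.

\subsection{Phase diagram}

We now let $N\to\infty$ at fixed $b=\beta/\beta_c$, $k=\kappa/\kappa_c$ and $g=2\delta/\kappa_c$. Then $\gamma\to0$, and Eq.~(\ref{edge}) gives
\be\label{scaled}
\frac{\Q_i(\z)}{F_c}=(b\chi_i-gx_i)\,\hat{\bf r}_i+kx_i\,\A\hat{\bf r}_i+o(1),\qquad
x_i=\frac{|\z_i|}{R},\qquad \chi_i=\frac{\ln(R/s_i)}{\ln R}.
\ee
Both $x_i$ and $\chi_i$ lie in $[0,1]$. Sites with $x_i\le1-1/\ln N$ have $\chi_i\to0$. All other sites have $x_i\to1$, and the squared load is convex in $\chi_i$. Consequently $Q_0/F_c\le\zeta+o(1)$, with
\be
\zeta^2=\max\{(b-g)^2,\,g^2\}+k^2 .
\ee

Suppose first that $\zeta<1$. Choose $\rho=\sqrt{(1-\zeta)/5}$ and $\theta=\pi/3-2\rho$. Since $f'(\pi/3)=0$ and $|f''|\le6$, while $-m'\ge2$ on $[\pi/6,\pi/3]$, we have
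\be\label{taylor}
\lambda f(\pi/3-2\rho)\ge F_c-12\lambda\rho^2,\qquad m(\pi/3-\rho)\ge2\rho .
\ee
The first bound exceeds $\zeta F_c$ because $12/5<3\sqrt3/2$. Condition (\ref{cond}) thus holds for large $N$, and Eq.~(\ref{Delta}) gives $\Delta\ge\rho^3/8-o(1)$.

Suppose next that $\zeta>1$. The load approaches $\zeta F_c$ in magnitude all along one of two rings: the edge, where $\chi\to1$, or the ring $x=1-1/\ln N$, where $\chi\to0$. Every point of either ring has an occupied site within a bounded distance. By Eq.~(\ref{scaled}), the direction of the load makes a full turn around the ring. At some site it therefore points along $X$, up to a vanishing angle. Condition (\ref{melt}) holds there with $v=(\zeta-1)F_c+o(1)$.

We have proved the following statement.

\textit{If $\zeta<1$, every sufficiently large disk is an exponentially stable crystal at $T=0$, with $C>1/4$. At $T>0$ it obeys Eq.~(\ref{life}) with $\Delta\ge0.01(1-\zeta)^{3/2}$. If $\zeta>1$, then for every tolerance $D$, intact initial state and temperature, the disk ceases to be intact within a mean time $2D/[(\zeta-1)F_c]+o(1)$.}

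At resonance, the exact limiting boundary is
\be\label{ellipse}
\Big(\frac{\beta\ln N}{\pi^3}\Big)^2+2\pi N\kappa^2=27\Lambda^2 .
\ee
The best detuning is $g=b/2$, that is, $\delta=\beta\ln N/(4\pi^3\sqrt{2\pi N})$. It doubles the allowed interaction. No detuning removes the logarithm, because the excess load is confined to a thin edge layer.

\subsection{Graded crystals and maximal size}

The logarithm can be removed by changing which sites are occupied. We set $\delta=0$ and label the sublattice of spacing $Ma$ by ${\bf n}=(n_1,n_2)\in\mathbb Z^2$. With $L=R/(Ma)$ and $0<\alpha\le1$, define the filling profile and its partial row sums by
\be
\nu({\bf n})=\min\Big\{1,\frac{(L-|{\bf n}|)_+}{\alpha L}\Big\},\qquad
S(n_1,n_2)=\sum_{j\le n_1}\nu(j,n_2),
\ee
where $(x)_+=\max(x,0)$. Following the idea of Bresenham's rounding \cite{Bresenham}, we choose the occupations
\be\label{round}
\hat\nu({\bf n})=\big\lfloor S(n_1,n_2)+\tfrac12\big\rfloor-\big\lfloor S(n_1-1,n_2)+\tfrac12\big\rfloor\in\{0,1\}.
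\ee

This \textit{graded crystal} fills the sublattice up to radius $(1-\alpha)R$ and is empty beyond $R$. Rounding changes the total of each row by at most $1/2$, so $N=\pi L^2(1-\alpha+\alpha^2/3)+O(L)$. Appendix~\ref{a-sums} shows that its Coulomb load is bounded independently of $R$:
\be\label{graded}
Q_0\le\frac{|\beta|}{M^2}\Big(0.3+0.065\ln\frac1\alpha\Big)+\frac{\kappa R}{2}.
\ee

For weak interaction, take $M=1$, a small fixed $\alpha=\rho=|\beta|/\lambda$, and $\theta=\pi/3-2\rho$. By Eqs.~(\ref{taylor}) and (\ref{graded}), condition (\ref{cond}) holds for all large $N$ if
\be
\kappa\le\kappa_c\big[1-O\big(\alpha\ln(1/\alpha)\big)\big].
\ee
The graded crystal thus retains almost the full threshold (\ref{kc}) at a fixed interaction that destroys every sufficiently large disk.

For arbitrary interaction, let $M$ be the smallest positive integer with $M^2\ge|\beta|/\lambda$. Take $\alpha=1/2$, $\kappa\le0.1\lambda$ and $R=2.4\lambda/\kappa$. Then $Q_0\le1.55\lambda$ and $\gamma\le0.75\lambda$. Condition (\ref{cond}) holds with $\theta=\pi/4$ and $\rho=0.05$, because
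\be
1.55+0.75\,a/4<2.39<f(\pi/4)=1+\sqrt2,\qquad m(\pi/4+0.05)>0.91 .
\ee
As $\kappa\to0$, the atom number of this stable crystal satisfies
\be\label{lower}
\frac{N\kappa^2}{\lambda^2}\to\frac{1.68}{\pi M^2}>\frac{\lambda}{4(\lambda+|\beta|)},
\ee
where we used $M^2\le2(1+|\beta|/\lambda)$.

No other pattern does better by more than a constant factor. Consider any fixed point with $N\ge2$, and let $r^2=N^{-1}\sum_i|\Z_i|^2$. Projecting $\nabla h(\Z_i)=\Q_i$ on $\Z_i$ and on $\A\Z_i$ gives the virial and torque balances
\be
\sum_i\Z_i\cdot\nabla h(\Z_i)=\Phi,\qquad \sum_i\A\Z_i\cdot\nabla h(\Z_i)=\frac\kappa2Nr^2 .
\ee
The $2N$-dimensional vectors $(\Z_i)$ and $(\A\Z_i)$ are orthogonal, each with squared norm $Nr^2$. Bessel's inequality and (iv) give $(\Phi/Nr)^2+(\kappa r/2)^2\le8\lambda^2$.

Since $\sum_{i<j}R_{ij}^2\le N^2r^2$, Jensen's inequality gives $\sum_{i<j}R_{ij}^{-1}\ge[N(N-1)/2]^{3/2}/(Nr)$. We also have $N(1-1/N)^{3/2}\ge N-3/2$. Writing $u=(\kappa r/2)^2$, we obtain
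\be\label{upper}
|\beta|\kappa^2\Big(N-\frac32\Big)\le8\sqrt2\pi\,u\sqrt{8\lambda^2-u}\le\frac{512\pi}{3\sqrt3}\lambda^3 .
\ee

If the atoms occupy different unit cells, there is a second restriction. The $N$ cells have total area $2\pi^2N$, so their mean square radius is at least $\pi N$, the value for a centred disk. Each cell has diameter $2\pi$, which gives $r\ge\sqrt{\pi N}-2\pi$. From $u\le8\lambda^2$ we then find
\be\label{upper2}
\kappa\big(\sqrt{\pi N}-2\pi\big)\le4\sqrt2\,\lambda .
\ee
Since $32/\pi+512\pi/(3\sqrt3)<320$, Eqs.~(\ref{lower}), (\ref{upper}) and (\ref{upper2}) prove our last statement.

\textit{Let $N_{\max}$ be the largest atom number of a stable fixed point at resonance with at most one atom per cell. For every $\beta$ and all sufficiently small $\kappa$,}
\be\label{capacity}
\frac14\,\frac{|\Lambda|^3}{\kappa^2(|\Lambda|+|\beta|)}\le N_{\max}\le320\,\frac{|\Lambda|^3}{\kappa^2(|\Lambda|+|\beta|)} .
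\ee
Once the occupation pattern may be chosen, there is no critical interaction. Stronger interaction only lowers the attainable atom number.

\section{Experimental parameters}\label{s-exp}

For $^{87}$Rb atoms, Ref.~\cite{KSG} proposes $\lambda=0.01$, $\beta=0.00144$ and $N=225$, which is the disk with $R=12\pi$. At this size Eq.~(\ref{old}) requires $\kappa<0.107\lambda$.

Condition (\ref{cond}) can be checked directly at the larger rate $\kappa=0.12\lambda$. The dissipative load is at most $2.262\lambda$. By Eq.~(\ref{Sigma}), the Coulomb load is at most $\beta\Sigma/(\pi a^2)<0.07\lambda$. Moreover $\gamma<0.161\lambda$. Hence
\be
Q_0+\gamma a/4<2.52\lambda<\lambda f(0.9),\qquad \lambda m(0.95)>0.37\lambda>\gamma .
\ee
A stable crystal therefore exists outside the region (\ref{old}) already at the proposed size.

The temperature unit for these parameters is about $179$~nK. By Eq.~(\ref{ceiling}), a steady-state order parameter of $0.9$ requires $T<0.057$, or about $10$~nK.

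\section{Summary and discussion}\label{s-sum}

We have determined when the nonlinear RWA dynamics supports a phase space crystal. A sharp-edged disk at resonance has the exact limiting boundary (\ref{ellipse}), and its critical interaction vanishes as $1/\ln N$. Graded crystals exist beyond this boundary and attain the optimal scaling (\ref{capacity}). Equations~(\ref{life}) and (\ref{ceiling}) bound the effects of thermal noise.

Several limits of these results should be kept in mind. Equation~(\ref{ellipse}) is a large-$N$ statement, and our error terms on its interaction axis decay only logarithmically. At a given $N$, condition (\ref{cond}) should be used. Beyond the boundary we prove that the disk cannot stay intact, but not that its order parameter vanishes, since the edge might rearrange into a graded one. The constants in Eqs.~(\ref{life}) and (\ref{capacity}) are conservative. In particular, for $\beta$ comparable to $\beta_c$ our lifetime bound requires $T$ of order $1/N$. Sharp thermal barriers, the preparation of graded crystals and corrections to the RWA remain open.

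\appendix

\section{Square phase space lattice}\label{a-lattice}

Put $q=\cos X\cos P$ and $p=\cos^2X+\cos^2P$, so that $2|q|\le p\le1+q^2$. Differentiation gives, for the gradient and the Hessian $h''$,
\be\label{inv}
|\nabla h|^2=4\lambda^2(p+2q)(2-p),\quad
\det h''=4\lambda^2(p+2q)(2q-1),\quad
\mathrm{tr}\,h''=4\lambda(p+q-1).
\ee

(i) The set $E_\theta$ is convex because $\ln\cos$ is concave. On it, $|X|,|P|\le\pi/3$ and $\cos(X+P)+\cos(X-P)\ge1$, so $|X\pm P|\le\pi/2$. In this range $\cos x\le1-4x^2/\pi^2$, which yields $X^2+P^2\le\pi^2/8=(a/4)^2$. Finally, $|\nabla q|^2=p-2q^2\le1-q^2$. Thus $\arccos q$ has Lipschitz constant one, which gives the neighbourhood property.

(ii) We have
\be
-h/\lambda=1+\tfrac12\cos2X+\tfrac12\cos2P+\cos(X+P)+\cos(X-P).
\ee
Bounding the Hessian of each term gives $h''\le4\lambda$. On $E_\theta$ the trace is positive and the determinant is nonnegative. The smaller eigenvalue is therefore at least $\det h''/(4\lambda)\ge4\lambda q(2q-1)\ge\lambda m(\theta)$.

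(iii) At fixed $q=\cos\theta\ge1/2$, the first expression in Eq.~(\ref{inv}) decreases with $p$. Its minimum, at $p=1+q^2$, is $4\lambda^2(1+q)^2(1-q^2)=\lambda^2f(\theta)^2$.

(iv) Since $2q\le p$, we have $|\nabla h|^2\le8\lambda^2p(2-p)\le8\lambda^2$. Also $|\partial_Xh|\le2\lambda|\sin X|(1+|\cos X|)\le F_c$.

\section{Lattice sums}\label{a-sums}

\textit{General bounds.} The shell $\max(|n_1|,|n_2|)=j$ contains $8j$ points, each with $|{\bf n}|\ge j$. Therefore
\be
\sum_{{\bf n}\ne0}\frac1{(|{\bf n}|-\frac12)^3}\le32+\frac4{(\sqrt2-\frac12)^3}+\sum_{j\ge2}\frac{8j}{(j-\frac12)^3}<32+5.3+9.2<47 .
\ee
Equation~(\ref{cij}) follows from $94/(\pi a^3)<0.35$ and $M|{\bf n}|-\frac12\ge M(|{\bf n}|-\frac12)$. The first $\lfloor\sqrt N\rfloor$ shells hold at least $N$ points, so any $N$ sites satisfy
\be\label{Sigma}
\sum_{j\ne i}\frac{a^2}{z_{ij}^2}\le\sum_{1\le j\le\sqrt N}\frac8j\le8+4\ln N=\Sigma .
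\ee

\textit{Disk.} We replace the sum in Eq.~(\ref{edge}) by $\sigma$ times the integral over the disk, omitting the unit disk about $\z_i$. The error is $O(1)$, for three reasons. Points at bounded distance from $\z_i$ contribute $O(1)$. The integrand varies by $O(z_{ij}^{-3})$ over a distant cell, which is summable. The union of occupied cells differs from the disk only within an annulus of bounded width. The part of this annulus within distance $y\ge1$ of $\z_i$ has area $O(y)$, so it also contributes $O(1)$.

Let $r=|\z_i|$ and measure the angle $\phi$ from $-\hat{\bf r}_i$. The distance from $\z_i$ to the rim is $l(\phi)=r\cos\phi+(R^2-r^2\sin^2\phi)^{1/2}$. The integral equals
\be
\hat{\bf r}_i\int_{-\pi}^{\pi}\cos\phi\,\ln\max[1,l(\phi)]\,d\phi .
\ee
For $\cos\phi>0$ we have $R\cos\phi\le l\le2R$. For $\cos\phi<0$, the identity $l(\phi)l(\phi+\pi)=R^2-r^2$ gives $s_i\le\max(1,l)\le2s_i/|\cos\phi|$. Since $\ln|\cos\phi|$ is integrable, the integral is $2\ln(R/s_i)\hat{\bf r}_i+O(1)$. Multiplication by $\beta\sigma/\pi$ proves Eq.~(\ref{edge}).

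\textit{Graded crystal.} Put ${\bf K}({\bf m})={\bf m}/|{\bf m}|^3$ and ${\bf K}(0)=0$. The Coulomb load at an occupied site ${\bf n}$ is $\beta/(\pi M^2a^2)$ times $\sum_{\bf m}\hat\nu({\bf n}-{\bf m}){\bf K}({\bf m})$. We split $\hat\nu$ into $\nu$ and $\hat\nu-\nu$.

Because ${\bf K}$ is odd, the first part equals $\frac12\sum_{\bf m}[\nu({\bf n}-{\bf m})-\nu({\bf n}+{\bf m})]{\bf K}({\bf m})$. The bracket vanishes for $|{\bf m}|>2L$, and its modulus is at most $\min[1,2|{\bf m}|/(\alpha L)]$. Summing over shells bounds this part by
\be
4\sum_{1\le j\le2L}\min\Big(\frac1j,\frac2{\alpha L}\Big)\le4+4\ln\frac4\alpha .
\ee

By Eq.~(\ref{round}), $\hat\nu-\nu=e(n_1,n_2)-e(n_1-1,n_2)$, where $e=\lfloor S+\frac12\rfloor-S$ satisfies $|e|\le1/2$. Summation by parts bounds the second part by half the total variation of ${\bf K}$ along all rows. The row $m_2=0$ has variation $4$. Any other row has variation at most $\int2(x^2+m_2^2)^{-3/2}dx=4/m_2^2$. The second part is thus at most $2+2\pi^2/3$.

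The two parts add up to less than $18.2+4\ln(1/\alpha)$. Since $\pi a^2>62$, Eq.~(\ref{graded}) follows.

\section{Lifetime of the crystal}\label{a-life}

We combine exponential Lyapunov functions \cite{Kushner} with spatially weighted energies, which are familiar from the dynamics of infinite lattices \cite{LLL}. All estimates are made in $\mathcal B$.

\textit{Weighted energy.} Write $V=\sum_iv_i+\sum_{i<j}v_{ij}$. Each term is a one-body or pair term of $\mathcal H$ minus its first-order Taylor polynomial at $\Z^*$. Fix an atom $k$ and define
\be
w_i=\Big(1+\frac{z_{ik}}{\ell a}\Big)^{-2},\qquad
U=\sum_iw_iv_i+\sum_{i<j}\min(w_i,w_j)\,v_{ij},\qquad
\mathcal D=\bxi\cdot\nabla U ,
\ee
with $\ell>0$. Then $w_k=1$, and $n_w\equiv\sum_iw_i\le1+\ell^2\Sigma$ by Eq.~(\ref{Sigma}).

Let ${\bf w}$ be the diagonal matrix of weights. For any vectors ${\bm\eta}_i$ we have $\min(w_i,w_j)|{\bm\eta}_i-{\bm\eta}_j|^2\le2w_i|{\bm\eta}_i|^2+2w_j|{\bm\eta}_j|^2$. Together with Eq.~(\ref{cij}), this places the Hessian of $U$ between $\mu{\bf w}$ and $\bar\mu{\bf w}$.

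Furthermore $\nabla U={\bf H}\bxi$, where ${\bf H}$ is that Hessian averaged along the segment from $0$ to $\bxi$. It satisfies ${\bf H}{\bf w}^{-1}{\bf H}\le\bar\mu{\bf H}$. With $y_i=\sqrt{w_i}\,|\bxi_i|$, we conclude that
\be\label{Ub}
\frac\mu2|y|^2\le U\le\mathcal D,\qquad \mu|y|^2\le\mathcal D,\qquad
\sum_i\frac{|\nabla_iU|^2}{w_i}\le\bar\mu\mathcal D,\qquad \nabla^2U\le2\bar\mu n_w .
\ee

\textit{Energy transfer.} The Hamiltonian part of Eq.~(\ref{shifted}) changes $U$ at the rate $\mathcal J=-\sum_i\nabla_iU\cdot\A\nabla_iV$. Since $\A$ is antisymmetric,
\be
\mathcal J=\sum_i\frac{\nabla_iU\cdot\A{\bf B}_i}{w_i},\qquad
{\bf B}_i\equiv\nabla_iU-w_i\nabla_iV=-\sum_{j\ne i}(w_i-w_j)_+\nabla_iv_{ij}.
\ee
We have $|\nabla_iv_{ij}|\le c_{ij}(|\bxi_i|+|\bxi_j|)$. For $w_i>w_j$, the ratio $\omega=\sqrt{w_i/w_j}$ is at most $1+z_{ij}/(\ell a)$. Both $1-\omega^{-2}$ and $\omega-\omega^{-1}$ are at most $2(\omega-1)$. Hence
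\be
\frac{|{\bf B}_i|}{\sqrt{w_i}}\le\frac2\ell\sum_{j\ne i}\frac{c_{ij}z_{ij}}{a}\,(y_i+y_j).
\ee

The symmetric matrix $c_{ij}z_{ij}/a$ has row sums, and therefore norm, at most $16|\beta|\Sigma/(\pi a^3)\le|\beta|\Sigma/16$. The Cauchy--Schwarz inequality and Eq.~(\ref{Ub}) now give
\be
|\mathcal J|\le\frac{|\beta|\Sigma}{4\ell}\sqrt{\frac{\bar\mu}\mu}\,\mathcal D=\frac\kappa8\mathcal D
\qquad\text{for}\qquad \ell=\frac{2|\beta|\Sigma}{\kappa}\sqrt{\frac{\bar\mu}\mu}.
\ee
For $\beta=0$ we have $\mathcal J=0$ and may let $\ell\to0$. The alternative choice $w_i\equiv1$ also gives $\mathcal J=0$, with $n_w=N$. We may therefore assume $|\mathcal J|\le\kappa\mathcal D/8$ and $n_w\le n$, with $n$ from Eq.~(\ref{Delta}).

\textit{Exit probability.} Let $\Psi=U/(2\bar\mu T)$, and let $\mathcal G$ be the generator of Eq.~(\ref{shifted}). Using Eq.~(\ref{Ub}) and $w_i\le1$, we find
\be
\mathcal Ge^{\Psi}=\frac{e^{\Psi}}{2\bar\mu T}\Big[\mathcal J-\frac\kappa2\mathcal D+\frac{\kappa T}2\nabla^2U+\frac{\kappa}{4\bar\mu}|\nabla U|^2\Big]
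\le\frac\kappa8\,(4n-\Psi)\,e^{\Psi}\le\kappa e^{4n}.
\ee
By Dynkin's formula, the mean of $e^\Psi$ at time $\min(t,\tau)$ is at most $1+\kappa te^{4n}$. If $|\bxi_k(\tau)|=\rho$, then $\Psi(\tau)\ge\mu\rho^2/(4\bar\mu T)=\Delta/T$. Markov's inequality and a sum over the $N$ choices of $k$ prove Eq.~(\ref{life}).

\end{document}
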